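\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rK}{\widetilde{K_0}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\EFin}{E\mathrm{Fin}}
\newcommand{\EVCyc}{E\mathrm{VCyc}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

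\title[Short proofs for the map $\rK\Z G\to\rK\Q G$]{Short proofs of Lehner's theorems on $K_0$ of integral and rational group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19A31; Secondary 20C07, 19D35.}
\keywords{Projective modules over group rings, idempotent matrices, Farrell--Jones conjecture.}

\begin{abstract}
Lehner proved that the map $\rK\Z G\to\rK\Q G$ is nonzero for $G=QD_{32}*_{Q_{16}}QD_{32}$, and described its image by an exact sequence whenever $G$ satisfies the Farrell--Jones conjecture. We give short proofs of both results. For the counterexample we write down an idempotent $2\times2$ matrix over $\Z G$ and detect its class by comparing two orientations. This needs no assembly maps, negative $K$-theory or computer calculations. The exact sequence follows from a computation of equivariant homology in degree zero and the snake lemma.
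\end{abstract}
\maketitle

\section{Introduction}

For a ring $A$, let $K_0A$ be the Grothendieck group of finitely generated projective $A$-modules, and let $\rK A$ be its quotient by the subgroup generated by $[A]$. If $G$ is a group, then $\rK\Z G$ is where Wall's finiteness obstruction \cite{Wal65} takes its values. One may ask how much of this group is still visible over $\Q G$. When $G$ is finite, nothing is.

\begin{theorem}[Swan, {\cite[Theorem 8.1]{Swa60}}]\label{swan}
For a finite group $H$, every finitely generated projective $\Z H$-module becomes free over $\Q H$.
\end{theorem}

L\"uck and Reich \cite[Proposition 3.11]{LR05} showed that the image of $\rK\Z G$ in $\rK\Q G$ is a torsion group if $G$ satisfies the Farrell--Jones conjecture. This led to the following conjecture; see \cite[Remark 3.13]{LR05} and \cite{Rei08}.

\begin{conjecture}\label{conj}
For every group $G$, the homomorphism $\rK\Z G\to\rK\Q G$ is zero.
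\end{conjecture}

Lehner disproved it by amalgamating two quasi-dihedral groups of order $32$ along their generalized quaternion subgroups of order $16$.

\begin{theorem}[Lehner, {\cite[Theorem 1.5 and Section 9]{Leh21}}]\label{thmA}
Conjecture \ref{conj} fails for $G=QD_{32}*_{Q_{16}}QD_{32}$. For this group the image of $\rK\Z G\to\rK\Q G$ has order $2$.
\end{theorem}

He deduced this from a general description of the image. Choose a $G$-CW-model $\EFin$ of the classifying space for the finite subgroups of $G$, and let
\[
(f,g)\colon\coprod_{i\in I}G/H_i\times S^0\longrightarrow\coprod_{j\in J}G/L_j
\]
be the map attaching its $1$-cells. Given a functor $F$ from the orbit category to abelian groups, we denote by $\ker^F$ and $\cok^F$ the kernel and cokernel of
\begin{equation}\label{boundary}
F(f)-F(g)\colon\bigoplus_{i\in I}F(G/H_i)\longrightarrow\bigoplus_{j\in J}F(G/L_j).
\end{equation}
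The functor $\SC$ of singular characters is recalled in Section \ref{cofiber}.

\begin{theorem}[Lehner, {\cite[Theorems 1.6 and 7.1]{Leh21}}]\label{thmB}
For every group $G$ satisfying the Farrell--Jones conjecture, the sequence
\[
0\to\ker^{\rK\Q}\to\ker^{\SC}\to\ker^{K_{-1}\Z}\xrightarrow{\ \partial\ }\im\bigl(\rK\Z G\to\rK\Q G\bigr)\to0
\]
is exact, where $\partial$ is the connecting homomorphism of diagram \eqref{snake} below.
\end{theorem}

The purpose of this paper is to give simpler proofs of both theorems.

Our disproof of Conjecture \ref{conj} is independent of Theorem \ref{thmB} and uses no $K$-theory beyond the definition of $K_0$. We exhibit an idempotent $e\in\Q[QD_{32}]$ whose denominators all occur on the subgroup $Q_{16}$. If $e'$ is its copy in the second factor of $G$, the denominators cancel in $e'-e$, and a matrix identity lifts $[e']-[e]$ to $K_0\Z G$. This class is nonzero, even in $\rK\R G$, because an antilinear isomorphism of complex lines reverses orientation. Only the upper bound on the order of the image is taken from Theorem \ref{thmB}.

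Both steps use old ideas. The matrix identity is familiar from proofs of excision for $K_0$, and is closely related to Milnor patching \cite[\S2]{Mil71}. Torsion in $K_0$ of rational group algebras was found by Kropholler and Moselle \cite{KM91} and by Leary \cite{Lea00}. Leary detects his class with the M\"obius bundle, and our orientation invariant is a variant of that idea.

The proof of Theorem \ref{thmB} in \cite{Leh21} truncates the Whitehead spectra of $\Z$ and $\Q$, factors the map between them through a map of degree one, and identifies the induced homomorphism with $\partial$ by means of an appendix on $t$-structures. We omit these three steps. The cofiber of the map from integral to rational $K$-theory is connective on finite groups, so its homology on $\EFin$ in degree zero is $\cok^{\SC}$. The image we are looking for is then the kernel of a map between two cokernels, which is what the snake lemma computes. We keep from \cite{Leh21} the use of a cofiber to define $\SC$, the short exact sequence for finite groups and the reduction to $\EFin$, all of which are proved again here. The results we quote, Theorems \ref{swan}, \ref{splitting} and \ref{carter}, are standard inputs on which the original proof also rests.

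\section{Preliminaries}\label{prelim}

This section collects the results quoted in the proof of Theorem \ref{thmB}, which occupies Sections \ref{cofiber} and \ref{image}. The counterexample is treated in Section \ref{example}. Sections \ref{idempotent} to \ref{orientation} form a complete disproof of Conjecture \ref{conj} and can be read first.

Let $\Or G$ be the category of $G$-sets $G/H$ and $G$-maps. By Davis and L\"uck \cite{DL98}, a functor $\bA$ from $\Or G$ to spectra determines a homology theory $H^G_*(-;\bA)$ on $G$-CW-complexes with $H^G_n(G/H;\bA)=\pi_n\bA(G/H)$. An objectwise cofiber sequence of such functors gives a long exact sequence in homology. They also construct, naturally in the ring $R$, a functor $\bK R$ with $\pi_n\bK R(G/H)=K_nRH$ for all $n\in\Z$. Maps of orbits act on these groups by conjugation and induction.

Let $\EVCyc$ be the classifying space for the virtually cyclic subgroups of $G$. As in \cite[Section 4]{Leh21}, we say that $G$ \emph{satisfies the Farrell--Jones conjecture} if the projection to $G/G$ induces an isomorphism $H^G_n(\EVCyc;\bK R)\to K_nRG$ for all $n$ and all rings $R$. We will need this only for $n=0$ and $R=\Z,\Q$.

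\begin{theorem}\label{splitting}
For any group $G$, the map $H^G_n(\EFin;\bK R)\to H^G_n(\EVCyc;\bK R)$
\begin{enumerate}
\item has a left inverse that is natural in $R$ \textup{(Bartels \cite[Theorem 1.3]{Bar03}; for the natural splitting see L\"uck and Steimle \cite[Theorem 0.1]{LS16})};
\item is bijective for $R=\Q$ \textup{(\cite[Proposition 2.14]{LR05})}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Carter, \cite{Car80a,Car80b}]\label{carter}
Let $H$ be a finite group.
\begin{enumerate}
\item $K_n\Z H=0$ for $n\leq-2$.
\item $K_{-1}\Z H$ is isomorphic to the cokernel of
\[
K_0\Q H\oplus\bigoplus_{p}K_0\Z_pH\longrightarrow\bigoplus_{p}K_0\Q_pH,
\]
where $p$ runs over the primes dividing $|H|$, and $\Z_p\subset\Q_p$ are the $p$-adic integers and numbers.
\end{enumerate}
\end{theorem}

Part (2) of Theorem \ref{carter} is used only in Section \ref{order}.

\section{The cofiber $\bC$ and the group $\SC(H)$}\label{cofiber}

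\begin{definition}
Let $\bC$ be the objectwise cofiber of $\bK\Z\to\bK\Q$. We put $\SC=\pi_0\bC$ and write $\SC(H)$ for its value at $G/H$.
\end{definition}

\begin{remark}
This agrees with the functor $\SC$ of \cite[Section 5]{Leh21}. There each $\bK R(G/H)$ is first replaced by the Whitehead spectrum, the cofiber of $BH_+\wedge\bK R(G/1)\to\bK R(G/H)$. Doing so replaces $\bC(G/H)$ by the cofiber of $BH_+\wedge\bC(G/1)\to\bC(G/H)$. Since $K_n\Z\to K_n\Q$ is bijective for $n\leq0$, the spectrum $\bC(G/1)$ has no homotopy in degrees $\leq0$, and neither does $BH_+\wedge\bC(G/1)$. Hence $\pi_0$ is unchanged.
\end{remark}

\begin{lemma}\label{finite}
For finite $H\leq G$, the spectrum $\bC(G/H)$ is connective, and the sequence
\[
0\to\rK\Q H\to\SC(H)\to K_{-1}\Z H\to0
\]
is exact and natural in $G/H$.
\end{lemma}

\begin{proof}
Consider the natural exact sequence
\[
K_n\Z H\to K_n\Q H\to\pi_n\bC(G/H)\to K_{n-1}\Z H\to K_{n-1}\Q H.
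\]
The semisimple ring $\Q H$ has no negative $K$-groups. Together with Theorem \ref{carter}(1), this gives $\pi_n\bC(G/H)=0$ for $n<0$. For $n=0$ the last term vanishes, and the image of the first map is generated by $[\Q H]$ by Theorem \ref{swan}.
\end{proof}

\section{The image of $K_0\Z G\to K_0\Q G$ under the Farrell--Jones conjecture}\label{image}

We begin with a standard computation of cellular homology.

\begin{lemma}\label{degreezero}
If $\bA(G/H)$ is connective for all finite $H$, then $H^G_0(\EFin;\bA)\cong\cok^{\pi_0\bA}$, naturally in $\bA$.
\end{lemma}

\begin{proof}
Let $X^k$ be the $k$-skeleton of $\EFin$. The group $H^G_n(X^k,X^{k-1};\bA)$ is a direct sum of groups $\pi_{n-k}\bA(G/H)$ with $H$ finite, so it vanishes for $n<k$. Therefore $H^G_0(\EFin;\bA)=H^G_0(X^1;\bA)$, and this is the cokernel of the boundary map $H^G_1(X^1,X^0;\bA)\to H^G_0(X^0;\bA)$. Up to sign, that map is \eqref{boundary} for $F=\pi_0\bA$.
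\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\iota$ for any map induced by $\Z\subset\Q$. Lemma \ref{degreezero} applies to $\bK\Q$ and, by Lemma \ref{finite}, to $\bC$. The cofiber sequence $\bK\Z\to\bK\Q\to\bC$ thus gives an exact sequence
\begin{equation}\label{les}
H^G_0(\EFin;\bK\Z)\xrightarrow{\ \iota\ }\cok^{K_0\Q}\longrightarrow\cok^{\SC}.
\end{equation}

Let $\alpha_R\colon H^G_0(\EFin;\bK R)\to K_0RG$ be the assembly map. By the Farrell--Jones conjecture and Theorem \ref{splitting}, it has a left inverse $\sigma_R$ natural in $R$, and $\alpha_\Q$ is bijective. The identities
\[
\alpha_\Q\,\iota=\iota\,\alpha_\Z\qquad\text{and}\qquad\iota=\alpha_\Q\,\sigma_\Q\,\iota=\alpha_\Q\,\iota\,\sigma_\Z
\]
show that $\alpha_\Q$ carries the image of the first map in \eqref{les} onto the image of $K_0\Z G\to K_0\Q G$. Moreover, $\alpha_\Q$ sends each class $[\Q L_j]$ to $[\Q G]$. Dividing by these classes, we obtain an isomorphism $\cok^{\rK\Q}\cong\rK\Q G$ under which
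\begin{equation}\label{key}
\ker\bigl(\cok^{\rK\Q}\to\cok^{\SC}\bigr)=\im\bigl(\rK\Z G\to\rK\Q G\bigr).
\end{equation}

By Lemma \ref{finite}, the maps \eqref{boundary} form a commutative diagram with exact rows
\begin{equation}\label{snake}
\begin{tikzcd}[column sep=small]
0\ar[r]&\bigoplus_i\rK\Q H_i\ar[r]\ar[d]&\bigoplus_i\SC(H_i)\ar[r]\ar[d]&\bigoplus_iK_{-1}\Z H_i\ar[r]\ar[d]&0\\
0\ar[r]&\bigoplus_j\rK\Q L_j\ar[r]&\bigoplus_j\SC(L_j)\ar[r]&\bigoplus_jK_{-1}\Z L_j\ar[r]&0.
\end{tikzcd}
\end{equation}
The snake lemma yields the exact sequence
\[
0\to\ker^{\rK\Q}\to\ker^{\SC}\to\ker^{K_{-1}\Z}\xrightarrow{\ \partial\ }\cok^{\rK\Q}\to\cok^{\SC},
\]
and \eqref{key} identifies the image of $\partial$.
\end{proof}

\section{An explicit counterexample}\label{example}

Let
\[
S=QD_{32}=\langle a,b\mid a^{16}=b^2=1,\ bab=a^7\rangle.
\]
The elements $r=a^2$ and $s=ab$ generate the subgroup $H=Q_{16}$ of index $2$, and they satisfy
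\[
s^2=r^4=a^8,\qquad srs^{-1}=brb=r^{-1},\qquad bsb=r^3s.
\]
Let $S'$ be a second copy of $S$. We mark its elements, and those of its group algebra, with a prime. The group of Theorem \ref{thmA} is $G=S*_HS'$, in which $h=h'$ for all $h\in H$. The involution $a^8$ is central in both factors, so
\[
z=\tfrac12(1-a^8)
\]
is a central idempotent of $\Q G$.

\subsection{An idempotent for $QD_{32}$}\label{idempotent}

We write $\equiv$ for congruence modulo $1+a^8$. Thus $r^4\equiv-1$, and a congruence becomes an equality when it is multiplied by $z$. Define $w\in\Z H$ by
\[
w=x+ys,\qquad x=r-r^2+r^3,\qquad y=1+r-r^2-r^3.
\]

\begin{lemma}\label{seven}
We have $w^2\equiv-7$ and $bwb\equiv-w$.
\end{lemma}

\begin{proof}
Conjugation by $s$ or by $b$ acts on the commutative ring $\Z[\langle r\rangle]$ by $r\mapsto r^{-1}$. Denote this automorphism by a bar. The elements $\mu=r^2$ and $\lambda=r-r^3$ satisfy
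\[
\mu^2\equiv-1,\qquad\lambda^2\equiv2,\qquad\bar\mu\equiv-\mu,\qquad\bar\lambda\equiv\lambda,
\]
and we have $x\equiv(\lambda-1)\mu$ and $y=\lambda+1-\mu$. Hence $\bar x\equiv-x$, and
\[
w^2=x^2+(x+\bar x)ys+y\bar y s^2\equiv-(\lambda-1)^2-\bigl((\lambda+1)^2+1\bigr)\equiv-7.
\]
Since $\bar yr^3=r^3+r^2-r-1=-y$, we also get $bwb=\bar x+\bar yr^3s\equiv-w$.
\end{proof}

It follows that $u=3w+8b$ satisfies $u^2\equiv-63+64=1$. Therefore
\[
e=\tfrac12z(1+u)=\tfrac14(1-a^8)(1+3w+8b)
\]
is an idempotent of $\Q S$. Let $e'\in\Q S'$ be its copy.

\subsection{An idempotent matrix for $QD_{32}*_{Q_{16}}QD_{32}$}\label{matrix}

\begin{proposition}\label{lift}
The matrix
\[
P=U\begin{pmatrix}e'&0\\0&1-e\end{pmatrix}U,\qquad\text{where}\quad U=\begin{pmatrix}e&1-e\\1-e&e\end{pmatrix},
\]
is an idempotent with entries in $\Z G$. Its class in $\rK\Q G$ is $[e']-[e]$.
\end{proposition}

\begin{proof}
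Since $U^2=1$, the matrix $P$ is conjugate over $\Q G$ to the idempotent $\diag(e',1-e)$. So we only have to check that its entries are integral.

Put $d=e'-e$. As $w=w'$, $z=z'$ and $2z\in\Z G$, both
\[
d=4z(b'-b)\qquad\text{and}\qquad ed=2z(1+u)(b'-b)
\]
lie in $\Z G$. Expanding $(e+d)^2=e+d$ gives $d=ed+de+d^2$, so $de\in\Z G$. Multiplying the same equation by $e$ on the left gives $ede=-(ed)d\in\Z G$. Finally, $U\diag(e,1-e)\,U=\diag(1,0)$, whence
\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix}+U\begin{pmatrix}d&0\\0&0\end{pmatrix}U
=\begin{pmatrix}1+ede&ed-ede\\de-ede&d-ed-de+ede\end{pmatrix}\in M_2(\Z G).\qedhere
\]
\end{proof}

\subsection{An orientation invariant}\label{orientation}

\begin{proposition}\label{detect}
There is a homomorphism $\omega\colon\rK\R G\to\Z/2$ with $\omega[e]=0$ and $\omega[e']=1$.
\end{proposition}

\begin{proof}
We first construct a path of real representations of $G$ whose endpoints are complex. Let $\zeta=\exp(2\pi i/16)$. On $V=\mathbb{C}^2$ define a representation $\rho$ of $S$ and an antilinear map $\tau$ by
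\[
\rho(a)=\begin{pmatrix}\zeta&0\\0&\zeta^7\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau(v_1,v_2)=(-\overline{v_2},\overline{v_1}).
\]
Then $\tau^2=-1$. The map $\tau$ anticommutes with $\rho(b)$, and also with $\rho(a)$ because $\zeta^7=-\bar\zeta$. So it commutes with $\rho(r)$ and $\rho(s)$. For $t\in[0,\pi/2]$, the real linear map $T_t=\cos t+(\sin t)\tau$ has inverse $\cos t-(\sin t)\tau$ and commutes with $\rho(H)$. Hence the formulas
\[
\rho_t(g)=\rho(g),\qquad\rho_t(g')=T_t\,\rho(g)\,T_t^{-1}\qquad(g\in S)
\]
agree on $H$ and define a continuous family of real representations of $G$ on $V$. Since $T_0=1$ and $T_{\pi/2}=\tau$, both $\rho_0$ and $\rho_{\pi/2}$ are complex linear.

Now let $p\in M_n(\R G)$ be an idempotent. The subspaces $\rho_t(p)V^n$ form a real vector bundle over $[0,\pi/2]$. Its two end fibers are complex subspaces of $V^n$, so they have canonical orientations. Set $\omega(p)=0$ if these extend to an orientation of the bundle, and $\omega(p)=1$ otherwise.

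This invariant is additive under block sum. If two idempotents $p,q$ define isomorphic modules, then $p=XY$ and $q=YX$ for some matrices $X,Y$ over $\R G$. In that case $\rho_t(Y)$ restricts to an isomorphism between the two bundles, with inverse $\rho_t(X)$. It is complex linear at both ends, so $\omega(p)=\omega(q)$. Thus $\omega$ defines a homomorphism on $K_0\R G$. The bundle of an idempotent of $\R S$ is constant, so $\omega(1)=\omega(e)=0$. In particular $\omega$ factors through $\rK\R G$.

It remains to compute $\omega(e')$. We have $\rho(a^8)=-1$, so $\rho(z)=1$. By Lemma \ref{seven}, $\rho(w)$ is conjugate to its negative and so has trace $0$, as does $\rho(b)$. The idempotent $\rho(e)=\frac12(1+3\rho(w)+8\rho(b))$ therefore has trace $1$, and its image is a complex line $\ell$. The bundle of $e'$ has fibers $T_t\ell$ and is trivialized by the maps $T_t\colon\ell\to T_t\ell$. At $t=0$ this map is the identity. At $t=\pi/2$ it is an antilinear isomorphism of complex lines, which reverses orientation. Hence $\omega(e')=1$.
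\end{proof}

\begin{corollary}\label{nonzero}
The class $[P]\in\rK\Z G$ has nonzero image in $\rK\R G$, and hence in $\rK\Q G$. In particular, Conjecture \ref{conj} is false.
\end{corollary}

\begin{proof}
By Propositions \ref{lift} and \ref{detect}, $\omega[P]=\omega[e']-\omega[e]=1$.
\end{proof}

\subsection{The order of the image}\label{order}

\begin{proof}[Proof of Theorem \ref{thmA}]
In view of Corollary \ref{nonzero}, it remains to show that the image has at most two elements. Since $G/H$ is infinite dihedral, $G$ is virtually cyclic. Thus a point is a model for $\EVCyc$, and the Farrell--Jones conjecture holds for $G$. The Bass--Serre tree of the amalgam is a model for $\EFin$ with a single orbit $G/H$ of edges. By Theorem \ref{thmB}, the image is a subquotient of $K_{-1}\Z H$. By Theorem \ref{carter}(2), the latter is a quotient of the cokernel of $K_0\Q H\to K_0\Q_2H$.

The group $H/\langle r^4\rangle$ is dihedral of order $8$, so
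\[
\Q H\cong\Q^4\times M_2(\Q)\times D,\qquad D=z\Q H\cong\Q(\zeta^2)\oplus\Q(\zeta^2)s.
\]
The factors $\Q$ and $M_2(\Q)$ contribute nothing to the cokernel. The factor $D$ is a quaternion algebra over $\Q(\sqrt2)$, so $D\otimes_\Q\Q_2$ is a quaternion algebra over the field $\Q_2(\sqrt2)$. It is a division algebra or a $2\times2$ matrix algebra, and in both cases the free modules generate a subgroup of index at most $2$ in its $K_0$. Hence the cokernel has order at most $2$.
\end{proof}

\begin{remark}
The algebra $D$ explains the choice of $e$. As in \cite{Leh21}, what matters is that $D$ splits at the prime $2$ but not over $\R$. Lemma \ref{seven} makes the first fact explicit, since $-7$ is a $2$-adic square. The element $3w$ has square $1-64$ in $D$, so it is $2$-adically close to an involution, and the small correction $8b$ turns it into an involution of $z\Q S$. The second fact is expressed by the quaternionic structure $\tau$.
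\end{remark}

\begin{thebibliography}{Car80b}

\bibitem[Bar03]{Bar03}
A.~C. Bartels, \emph{On the domain of the assembly map in algebraic $K$-theory}, Algebr. Geom. Topol. \textbf{3} (2003), 1037--1050.

\bibitem[Car80a]{Car80a}
D.~W. Carter, \emph{Localization in lower algebraic $K$-theory}, Comm. Algebra \textbf{8} (1980), 603--622.

\bibitem[Car80b]{Car80b}
D.~W. Carter, \emph{Lower $K$-theory of finite groups}, Comm. Algebra \textbf{8} (1980), 1927--1937.

\bibitem[DL98]{DL98}
J.~F. Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory \textbf{15} (1998), 201--252.

\bibitem[KM91]{KM91}
P.~H. Kropholler and B.~Moselle, \emph{A family of crystallographic groups with $2$-torsion in $K_0$ of the rational group algebra}, Proc. Edinburgh Math. Soc. \textbf{34} (1991), 325--331.

\bibitem[Lea00]{Lea00}
I.~J. Leary, \emph{A torsion projective class for a group algebra}, Bull. London Math. Soc. \textbf{32} (2000), 75--77.

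\bibitem[Leh21]{Leh21}
G.~Lehner, \emph{The passage from the integral to the rational group ring in algebraic $K$-theory}, arXiv:2110.01413.

\bibitem[LR05]{LR05}
W.~L\"uck and H.~Reich, \emph{The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem[LS16]{LS16}
W.~L\"uck and W.~Steimle, \emph{Splitting the relative assembly map, Nil-terms and involutions}, Ann. $K$-Theory \textbf{1} (2016), 339--377; arXiv:1501.02602.

\bibitem[Mil71]{Mil71}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem[Rei08]{Rei08}
H.~Reich, \emph{$K_0$ and the passage from integral to rational coefficients}, Guido's book of conjectures, Monogr. Enseign. Math. 40, 2008, 154--155.

\bibitem[Swa60]{Swa60}
R.~G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. (2) \textbf{71} (1960), 552--578.

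\bibitem[Wal65]{Wal65}
C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
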